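\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[McKean SDEs with distributional drift]{McKean SDEs with distributional
drift:\\ a short proof and the exact range of uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Issoglio--Russo well-posedness theorem for McKean
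SDEs with drift $F(v)b$, where $v$ is the density of the solution and $b$ is a
distribution of regularity above $-\beta$, $\beta<1/2$. The theorem was stated
with $F$ and $zF(z)$ merely Lipschitz, and in that form it needs a correction.
Existence always holds. Uniqueness holds if $zF(z)$ has a locally Lipschitz
derivative, or if $\beta\le1/3$, or in dimension one. For every $\beta>1/3$ and
every dimension $d\ge2$ we construct a Lipschitz counterexample.
\end{abstract}

\maketitle

{\bf Key words and phrases.} McKean SDE; distributional drift; martingale
problem; Fokker--Planck equation; non-uniqueness.

{\bf 2020 MSC}. 60H10; 35Q84; 35A02.

\section{Introduction}

The subject of this paper is the singular McKean SDE
\begin{equation}\label{eq:McK}
\left\{
\begin{array}{l}
X_t=X_0+\int_0^tF(v(s,X_s))\,b(s,X_s)\di s+W_t,\qquad t\in[0,T],\\[3pt]
X_t\text{ has density }v(t,\cdot),\qquad v(0,\cdot)=v_0 .
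\end{array}\right.
\end{equation}
Here $W$ is a Brownian motion in $\R^d$, $F:\R\to\R^{d\times n}$, and
$b(t,\cdot)$ is an $\R^n$-valued distribution in the Besov space
$\cC^{(-\beta)+}$, with $0<\beta<1/2$. The equation is understood as a
martingale problem. With $G(z):=zF(z)$, its Fokker--Planck equation is
\begin{equation}\label{eq:FP}
\partial_tv=\tfrac12\Delta v-\dv\big(G(v)b\big),\qquad v(0)=v_0 .
\end{equation}

Equations with regular coefficients depending pointwise on the density were
studied in \cite{JM}. For distributional drifts that do not depend on the law
we refer to \cite{FIR,DD,CC,IRmp}. Issoglio and Russo combined the two features
in \cite{IR}. Their main result, \cite[Theorem 6.5]{IR}, asserts existence and
uniqueness for \eqref{eq:McK} when $F$ is bounded and $F,G$ are Lipschitz. (All
our references to \cite{IR} are to the version dated 26 June 2022.) The proof
solves \eqref{eq:FP} by contraction and passes to the limit in regularised
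McKean SDEs. It takes the linear theory from \cite{IRmp}, where a Zvonkin change
of variables is used. The closest later work is \cite{IPRT}, on degenerate
equations. There one solves the nonlinear PDE, freezes its solution in the
drift, and identifies the marginals through stability results for the PDEs.
See \cite{BIR} for a non-local variant and \cite{BIRrev} for a survey.

The hypothesis on $G$ matters. The contraction in \cite{IR} rests on Lemma 3.1
there, which says that $v\mapsto G(v)$ is locally Lipschitz on H\"older spaces.
That lemma is quoted from \cite[Proposition 3.1]{Iss}, where the
\emph{derivative} of the nonlinearity is assumed Lipschitz, and it is false for
general Lipschitz $G$ (Remark \ref{rm:gap}). In \cite{IPRT} the derivatives of
$F$ and $G$ are assumed bounded and Lipschitz, and \cite{CIP} quotes the theorem
of \cite{IR} with this stronger hypothesis.

\vspace{5pt}

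Our first contribution is a short proof, in Sections \ref{sc:lin} and
\ref{sc:McK}, of existence under the hypotheses of \cite{IR} and of uniqueness
when $G'$ is locally Lipschitz. This contains the theorem in the form quoted in
\cite{CIP}, and everything that the argument of \cite{IR} establishes. We keep
the freezing idea of \cite{IR,IPRT}, but do nearly all the work on linear
equations. One Neumann series solves both linear PDEs. One Feynman--Kac identity
determines the law of the whole path. Then \eqref{eq:FP} has a solution by
compactness, and the difference of two solutions solves a linear equation with
zero datum. We need no regularised McKean SDE, stability theory for
\eqref{eq:FP}, change of variables, superposition principle or Markov property,
and we import no result on singular SDEs.

Our second contribution settles uniqueness when $G$ is only Lipschitz. It holds
if $\beta\le1/3$ or $d=1$ (Theorem \ref{thm:main}), and it can fail for every
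other pair $(\beta,d)$ (Theorem \ref{thm:counter}). So \emph{the uniqueness
assertion of \cite[Theorem 6.5]{IR} is false as stated}. We prove the stated
theorem for exactly those pairs $(\beta,d)$ for which it is true.

Several devices below are borrowed. Exponentially weighted norms are used as in
\cite{Iss,IR}. The tightness argument is the It\^o--Zvonkin trick in the form
used in \cite{DD,CC}. Laplace functionals and Holmgren's duality method are
classical routes to uniqueness. The counterexample draws on Whitney's function
that is not constant on an arc of critical points \cite{Wh} (see also the
fractal contact sets of \cite{BDS}), on the oscillations of Nash \cite{Na}, and
on the resonance behind Davie's examples for rough ODEs \cite{Da}.

\vspace{5pt}

Section \ref{sc:set} fixes the setting and Section \ref{sc:lin} treats the
linear problem. Section \ref{sc:McK} states the main theorem and completes the
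short proof. The Lipschitz case occupies Section \ref{sc:lip} (uniqueness) and
Section \ref{sc:counter} (the counterexample). Appendix \ref{app} contains a
construction on a Cantor set that only the counterexample needs.

\section{Setting and useful results}\label{sc:set}

\subsection{Notation}
We write $\cC^\gamma=B^\gamma_{\infty,\infty}(\R^d)$, with norm
$\|\cdot\|_\gamma$. For $0<\gamma<1$ we use the H\"older norm
$\|f\|_\gamma=\|f\|_\infty+[f]_\gamma$. We put
$C_T\cC^\gamma=C([0,T];\cC^\gamma)$ and
\[
\cC^{\gamma+}=\bigcup_{\alpha>\gamma}\cC^\alpha,\qquad
C_T\cC^{\gamma+}=\bigcup_{\alpha>\gamma}C_T\cC^\alpha .
\]
The heat semigroup $P_t=e^{t\Delta/2}$ has kernel $p_t$, and
$\tau_yf=f(\cdot-y)$. Constants $C$ vary from line to line.

\subsection{Standard estimates}
The following facts on Besov spaces can be found in \cite[Chapter 2]{BCD} and
\cite{GIP}. For $0<t\le T$ and $\kappa\ge0$,
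\begin{equation}\label{eq:heat}
\|P_tf\|_{\gamma+\kappa}\le Ct^{-\kappa/2}\|f\|_\gamma,\qquad
\|\nabla f\|_{\gamma-1}\le C\|f\|_\gamma .
\end{equation}
For $0<\kappa<2$ one has
$\|P_tf-f\|_{\gamma-\kappa}\le Ct^{\kappa/2}\|f\|_\gamma$. For $0<\kappa<2$
one also has $\|P_tf\|_\infty\le Ct^{-\kappa/2}\|f\|_{-\kappa}$ and
$\|P_tf-f\|_\infty\le Ct^{\kappa/2}\|f\|_\kappa$. For $0<\nu<\alpha$, the
product of functions extends to $\cC^\alpha\times\cC^{-\nu}$, with
\begin{equation}\label{eq:prod}
\|fg\|_{-\nu}\le C\|f\|_\alpha\|g\|_{-\nu},
\end{equation}
and $f_1(f_2g)=(f_1f_2)g$ for $f_1,f_2\in\cC^\alpha$. The $j$th
Littlewood--Paley block of $f-\tau_yf$ is at most
$C\min(1,2^j|y|)\|f\|_\infty$, so
\begin{equation}\label{eq:transl}
\|f-\tau_yf\|_{-\gamma}\le C|y|^\gamma\|f\|_\infty,\qquad 0<\gamma<1 .
\end{equation}
By interpolation, a uniformly convergent sequence that is bounded in
$\cC^\alpha$ converges in $\cC^{\alpha'}$ for $0<\alpha'<\alpha<1$. In
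particular, composition with a locally Lipschitz function preserves
$C_T\cC^{\beta+}$.

Let $Ih(t)=\int_0^tP_{t-s}h(s)\di s$ and
$\|h\|_{\gamma,\lambda}=\sup_{t\le T}e^{-\lambda t}\|h(t)\|_\gamma$. For
$0\le\kappa<2$, the operator $I$ maps $C_T\cC^\gamma$ to
$C_T\cC^{\gamma+\kappa}$, and integrating \eqref{eq:heat} gives
\begin{equation}\label{eq:duh}
\|Ih\|_{\gamma+\kappa,\lambda}\le C\lambda^{\kappa/2-1}\|h\|_{\gamma,\lambda},
\qquad\lambda\ge1 .
\end{equation}
After time reversal the same holds for $I^*h(t)=\int_t^TP_{s-t}h(s)\di s$. PDEs
are meant in the weak sense. By uniqueness for the heat equation in
$\mathcal S'$, this is equivalent to Duhamel's formula.

\subsection{Assumptions}
These are the hypotheses of \cite[Theorem 6.5]{IR}, where $G$ is denoted by
$\tilde F$.

\begin{assumption}\label{ass}
We have $0<\beta<1/2$ and $b\in C_T\cC^{(-\beta)+}$. The function $F$ is bounded
and Lipschitz, and $G$ is Lipschitz. The datum $v_0\in\cC^{\beta+}$ is a
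probability density.
\end{assumption}

\subsection{The martingale problems}
We use the definitions of \cite{IR,IRmp}. For an $\R^d$-valued
$B\in C_T\cC^{(-\beta)+}$, let
$\cL f=\partial_tf+\frac12\Delta f+B\cdot\nabla f$. Let $\bar\cC^\alpha_c$ be
the closure in $\cC^\alpha$ of its compactly supported elements, and set
\[
\cD_\cL=\big\{f\in C_T\cC^{(1+\beta)+}:\ \cL f\in C_T\bar\cC_c^{0+},\
f(T)\in\bar\cC_c^{(1+\beta)+}\big\}.
\]
A continuous process $(X,\mathbb P)$ \emph{solves $\mathrm{MP}(B)$} if $X_0$ has
density $v_0$ and, for all $f\in\cD_\cL$,
\begin{equation}\label{eq:MP}
f(t,X_t)-f(0,X_0)-\int_0^t\cL f(s,X_s)\di s
\end{equation}
is a local martingale. Since it is bounded, it is then a martingale.

\begin{definition}\label{def}
A \emph{solution} of \eqref{eq:McK} is a triple $(X,\mathbb P,v)$ such that
$v\in C_T\cC^{\beta+}$, $(X,\mathbb P)$ solves $\mathrm{MP}(F(v)b)$, and $X_t$
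has density $v(t)$ for all $t$. \emph{Uniqueness} means that all solutions have
the same $v$ and the same law of $X$.
\end{definition}

\section{The linear problem}\label{sc:lin}

\begin{lemma}\label{lm:lin}
Let $0<\nu<\alpha<1-\nu$ and $B\in C_T\cC^{-\nu}$.
\begin{itemize}
\item[(i)] For $u_0\in\cC^{\alpha+}$ there is a unique $u\in C_T\cC^\alpha$ with
\begin{equation}\label{eq:linFP}
\partial_tu=\tfrac12\Delta u-\dv(uB),\qquad u(0)=u_0 .
\end{equation}
\item[(ii)] Let $q\in C_c^\infty([0,T]\times\R^d)$,
$f_T\in\cC^{(1+\alpha)+}$ and $g\in C_T\cC^{-\gamma}$, where
$0<\gamma<1-\alpha$. There is a unique $f\in C_T\cC^{1+\alpha}$ with
$\cL f+qf=g$ and $f(T)=f_T$. It satisfies
\[
\|f\|_{C_T\cC^{1+\alpha}}\le C\big(\|f_T\|_{1+\alpha}+\|g\|_{C_T\cC^{-\gamma}}\big).
\]
\end{itemize}
Both solutions depend continuously on $B\in C_T\cC^{-\nu}$. The constant $C$ is
uniform for bounded $B$, and also serves on shorter time intervals.
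\end{lemma}

\begin{proof}
The two equations read
\[
u=P_\cdot u_0-I\dv(uB),\qquad f=P_{T-\cdot}f_T-I^*g+I^*(B\cdot\nabla f+qf).
\]
Each has the form $x=x_0+K_Bx$ with $K_B$ linear. Apply \eqref{eq:prod}, and
\eqref{eq:duh} with $\kappa=1+\alpha+\nu<2$. For large $\lambda$, the operator
$K_B$ has norm at most $1/2$ for the weighted norm, uniformly for bounded $B$.
By the same estimates it depends continuously on $B$. Hence
$x=\sum_{j\ge0}K_B^jx_0$, and all the claims follow. The term $I^*g$ is
controlled by \eqref{eq:duh} because $1+\alpha+\gamma<2$.
\end{proof}

\begin{proposition}\label{pr:lin}
Let $B\in C_T\cC^{(-\beta)+}$ and let $v_0$ be as in Assumption \ref{ass}. Then
$\mathrm{MP}(B)$ has a solution, unique in law. The density of $X_t$ is $u(t)$,
where $u$ is the unique solution in $C_T\cC^{\beta+}$ of \eqref{eq:linFP} with
$u_0=v_0$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lm:lin} with $\nu=\gamma=\beta$ and with $\alpha>\beta$ as
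close to $\beta$ as the data require.

\emph{Uniqueness.} Given $q\in C_c^\infty([0,T]\times\R^d)$, solve
$\cL f+qf=-q$ with $f(T)=0$. Then $\cL f=-q(1+f)$ belongs to $C_T\cC^\alpha$ and
has compact support, so $f\in\cD_\cL$. If $X$ solves $\mathrm{MP}(B)$,
integration by parts shows that
$(1+f(t,X_t))\exp\int_0^tq(s,X_s)\di s$ is a local martingale. It is bounded,
so
\[
\E\exp\int_0^Tq(s,X_s)\di s=1+\int f(0,x)v_0(x)\di x .
\]
The bounded variables $\int_0^Tq(s,X_s)\di s$ are linear in $q$, so this formula
determines their joint laws. Countably many of them separate continuous paths.
Hence the law of $X$ is determined.

\emph{Existence.} The smooth bounded drifts $B^k=P_{1/k}B$ converge to $B$ in
$C_T\cC^{-\beta}$. Let $X^k$ solve
$\mathrm dX^k=B^k(t,X^k)\di t+\mathrm dW$ with initial density $v_0$, and let
$\cL^k$ be the corresponding operator. If $f\in C_T\cC^{1+\alpha}$ and
$\cL^kf\in C_T\cC^{0+}$, then $f$ solves a heat equation with source in
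$C_T\cC^{0+}$. It is therefore $C^{1,2}$ before the terminal time, and It\^o's
formula applies to it.

Fix $s<t$ and solve $\cL^kf=-B^k$ on $[0,t]$, componentwise, with $f(t)=0$. By
Lemma \ref{lm:lin}, $f$ is bounded in $\cC^{1+\alpha}$ uniformly in $k$ and $t$.
Thus
\[
\|f(s)\|_\infty=\Big\|\int_s^tP_{r-s}(B^k+B^k\cdot\nabla f)(r)\di r\Big\|_\infty
\le C(t-s)^{1-\beta/2}.
\]
With $Df$ the Jacobian matrix, It\^o's formula gives
\[
X^k_t-X^k_s=f(s,X^k_s)+\int_s^t\big(\mathrm{Id}+Df(r,X^k_r)\big)\di W_r .
\]
So $\E|X^k_t-X^k_s|^4\le C(t-s)^2$, and by Kolmogorov's tightness criterion a
subsequence converges in law to a continuous process $X$. For $f\in\cD_\cL$,
solve $\cL^kf^k=\cL f$ with $f^k(T)=f(T)$. Then
$f^k(t,X^k_t)-\int_0^t\cL f(s,X^k_s)\di s$ is a martingale, and $f^k\to f$
uniformly by Lemma \ref{lm:lin}. Since $f$ and $\cL f$ are bounded and
continuous, the martingale property passes to the limit, and $X$ solves
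$\mathrm{MP}(B)$.

\emph{Density.} It\^o's formula for $P_{t-s}\varphi(X^k_s)$,
$\varphi\in\mathcal S$, shows that the laws $\mu(t)$ of $X^k_t$ satisfy
$\mu=P_\cdot v_0-I\dv(\mu B^k)$. The drift $B^k$ is bounded and
$\|\nabla p_t\|_{L^1}=Ct^{-1/2}$, so the Picard iterates of this equation
converge to $\mu$ in total variation. The same iterates converge in
$C_T\cC^\alpha$ to the solution $u^k$ of \eqref{eq:linFP} with drift $B^k$. Hence
$X^k_t$ has density $u^k(t)$. Finally $u^k\to u$ uniformly by Lemma
\ref{lm:lin}, so $X_t$ has density $u(t)$.
\end{proof}

\section{Solving the McKean problem}\label{sc:McK}

Assumption \ref{ass} is in force in this section and the next.

\begin{proposition}\label{pr:corr}
A function $v\in C_T\cC^{\beta+}$ is part of a solution $(X,\mathbb P,v)$ of
\eqref{eq:McK} if and only if it solves \eqref{eq:FP}. In that case $v$
determines the law of $X$.
\end{proposition}

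\begin{proof}
The drift $B=F(v)b$ belongs to $C_T\cC^{(-\beta)+}$, and $vB=G(v)b$. So $v$
solves \eqref{eq:FP} exactly when it is the solution of \eqref{eq:linFP} with
this drift and $u_0=v_0$. Now apply Proposition \ref{pr:lin}.
\end{proof}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the McKean problem \eqref{eq:McK} has a solution.
Uniqueness holds in each of the following cases:
\begin{itemize}
\item[(a)] $G$ is differentiable and $G'$ is locally Lipschitz;
\item[(b)] $\beta\le1/3$;
\item[(c)] $d=1$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition \ref{pr:corr} it suffices to treat \eqref{eq:FP} in
$C_T\cC^{\beta+}$.

\emph{Existence.} Choose $\alpha\in(\beta,1-\beta)$ with $v_0\in\cC^\alpha$. Let
$\mathcal K$ be the set of functions $v$ on $[0,T]\times\R^d$ such that, for all
$s,t$,
\[
\|v(t)\|_\alpha\le2\|v_0\|_\alpha e^{\lambda t},\qquad
\|v(t)-v(s)\|_\infty\le M|t-s|^{\alpha/2}.
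\]
It is a non-empty convex subset of $C_T\cC^{\beta+}$, and by Arzel\`a--Ascoli it
is compact for locally uniform convergence. Put
$\Phi(v)=P_\cdot v_0-I\dv(G(v)b)$. Since $G$ is Lipschitz and $G(0)=0$, we have
$\|G(v(t))b(t)\|_{-\beta}\le C\|v(t)\|_\alpha$. By \eqref{eq:duh}, $\Phi(v)$
satisfies the first bound if $\lambda$ is large. For $s<t$,
\[
\Phi(v)(t)-\Phi(v)(s)=(P_{t-s}-1)\Phi(v)(s)-\int_s^tP_{t-r}\dv(G(v)b)(r)\di r .
\]
In the sup norm this is at most $C(t-s)^{\alpha/2}+C(t-s)^{(1-\beta)/2}$, with
$C$ independent of $M$. So $\Phi(\mathcal K)\subset\mathcal K$ if $M$ is large.

Let $v_k\to v$ in $\mathcal K$. For $\chi\in C_c^\infty$, interpolation gives
$\chi G(v_k(t))\to\chi G(v(t))$ in $\cC^{\alpha'}$ for
$\beta<\alpha'<\alpha$. So $G(v_k(t))b(t)\to G(v(t))b(t)$ as distributions.
The sequence is bounded in $\cC^{-\beta}$, so it also converges in
$\mathcal S'$. By dominated convergence $\Phi(v_k)(t)\to\Phi(v)(t)$ in
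$\mathcal S'$, and by compactness $\Phi(v_k)\to\Phi(v)$ in $\mathcal K$. The
Schauder--Tychonoff theorem now gives a fixed point of $\Phi$, which solves
\eqref{eq:FP}.

\emph{Uniqueness in case} (a). Let $w=v^1-v^2$ be the difference of two
solutions. Then $G(v^1)-G(v^2)=wa$, where
\[
a=\int_0^1G'(v^2+\theta w)\di\theta\in C_T\cC^{\beta+}.
\]
So $w$ solves \eqref{eq:linFP} with $B=ab$ and $u_0=0$, and $w=0$ by Lemma
\ref{lm:lin}.

Cases (b) and (c) are Proposition \ref{pr:lip} below.
\end{proof}

\begin{remark}\label{rm:gap}\rm
For Lipschitz $G$, the map $v\mapsto G(v)$ need not be locally Lipschitz on
$\cC^\alpha$. Take $G(z)=|z-1|-1$, $f=1+\eps\sin(\eps^{-1/\alpha}x_1)$ and
$g=f+\eps$. Then $f$ and $g$ are bounded in $\cC^\alpha$, and
$\|f-g\|_\alpha=\eps$. But $G(g)-G(f)$ passes from $\eps$ to $-\eps$ within
distance $\pi\eps^{1/\alpha}$, so its norm stays away from $0$.
\end{remark}

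\section{Uniqueness for Lipschitz nonlinearities}\label{sc:lip}

For Lipschitz $G$ the coefficient $a$ above is only bounded. We therefore
linearise a smooth part of $b$ only, and treat the remainder by duality.

\begin{proposition}\label{pr:lip}
If $\beta\le1/3$ or $d=1$, then \eqref{eq:FP} has at most one solution in
$C_T\cC^{\beta+}$.
\end{proposition}

\begin{proof}
Choose $\nu\in(0,\beta)$ with $b\in C_T\cC^{-\nu}$. Let $v^1,v^2$ be solutions.
They are probability densities by Proposition \ref{pr:corr}. Put $w=v^1-v^2$ and
$h=G(v^1)-G(v^2)$, so that $|h|\le C|w|$ and $\|w(t)\|_{L^1}\le2$. Fix
$\psi\in C_c^\infty((0,T)\times\R^d)$. We show that $\iint w\psi=0$.

\emph{Step 1: the dual equation.} For small $\eps>0$ let $b_\eps=P_{\eps^2}b$ and
$\Lambda=\eps^{-\nu}$. Then $|hb_\eps|\le C\Lambda|w|$. Approximating
$hb_\eps/w$ in $L^1(|w|\di t\di x)$, we find a vector field
$A\in C_c^\infty([0,T]\times\R^d)$ with $|A|\le C\Lambda$ and
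$\iint|hb_\eps-Aw|\le\eps$. Let $\varphi$ be the smooth bounded solution of
\[
\partial_t\varphi+\tfrac12\Delta\varphi+A\cdot\nabla\varphi=-\psi,\qquad\varphi(T)=0,
\]
and put $z=\nabla\varphi$. It solves a heat equation with a smooth compactly
supported source, so it is a Schwartz function of $x$. The maximum principle
gives $|\varphi|\le T\|\psi\|_\infty$. For $\lambda\ge1$,
\begin{equation}\label{eq:damp}
\varphi(t)=\int_t^Te^{-\lambda(s-t)}P_{s-t}(A\cdot z+\lambda\varphi+\psi)(s)\di s .
\end{equation}
Take $\sigma\in(0,1)$ and suprema over time. The heat kernel bounds give
\[
\|z\|_\infty\le C\lambda^{-1/2}(\Lambda\|z\|_\infty+\lambda),\qquad
[z]_\sigma\le C\lambda^{(\sigma-1)/2}(\Lambda\|z\|_\infty+\lambda).
\]
With $\lambda$ a large multiple of $\Lambda^2$, this yields
\begin{equation}\label{eq:z}
\|z\|_\infty\le C\Lambda,\qquad[z]_\sigma\le C\Lambda^{1+\sigma}.
\end{equation}
Testing $\partial_tw=\frac12\Delta w-\dv(hb)$ against $\varphi$, we obtain
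\[
\iint w\psi=\iint(hb_\eps-Aw)\cdot z+R_\eps,\qquad
R_\eps=\int_0^T\langle h(b-b_\eps),z\rangle\di t .
\]
The first term is $O(\eps\Lambda)$, so it remains to show that $R_\eps\to0$.

\emph{Step 2: the remainder.} Let $U=h^\top z$ and
$\omega(y)=\int_0^T\|U-\tau_yU\|_{L^1}\di t$. We have
$b-b_\eps=-\int_0^{\eps^2/2}\Delta p_s*P_sb\di s$, where the integral converges
in $\cC^{-\beta}$. Since $\Delta p_s$ is even and has integral zero,
\begin{equation}\label{eq:R}
|R_\eps|\le C\int_0^{\eps^2}s^{-\nu/2}\int|\Delta p_s(y)|\,\omega(y)\di y\di s .
\end{equation}
Now $\int|\Delta p_s(y)||y|^\theta\di y=Cs^{\theta/2-1}$. So a term $|y|^\theta$
with $\theta>\nu$ in a bound for $\omega$ contributes $C\eps^{\theta-\nu}$ to
\eqref{eq:R}.

\emph{Step 3: the case $\beta\le1/3$.} Here $\nu<1/3$. Let $X$ be the process
with density $v^i$. For $g\in C_c^\infty((0,T)\times\R^d)$, solve $\cL f=g$,
$f(T)=0$, with drift $F(v^i)b$. Then $f\in\cD_\cL$, so \eqref{eq:MP} gives
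$\iint gv^i=-\int f(0)v_0$. By Lemma \ref{lm:lin}(ii) with $\nu<\alpha<1/3$ and
$\gamma=2/3$,
\[
\Big|\iint gv^i\Big|\le C\|g\|_{C_T\cC^{-2/3}} .
\]
Take $g=\chi-\tau_{-y}\chi$, use \eqref{eq:transl}, and take the supremum over
test functions $|\chi|\le1$. This gives
$\int_0^T\|v^i-\tau_yv^i\|_{L^1}\di t\le C|y|^{2/3}$. Since $G$ is Lipschitz,
$h$ satisfies the same bound. With \eqref{eq:z}, and $\sigma$ close to $1$, we
get
\[
\omega(y)\le C\big(\Lambda|y|^{2/3}+\Lambda^{1+\sigma}|y|^\sigma\big),\qquad
|R_\eps|\le C\big(\eps^{2/3-2\nu}+\eps^{\sigma(1-\nu)-2\nu}\big)\to0 .
\]

\emph{Step 4: the case $d=1$.} Now
$\partial_tz+\frac12z''+(Az)'=-\psi'$. In reversed time this is a Fokker--Planck
equation with smooth drift, so $\|z(t)\|_{L^1}\le\iint|\psi'|$. Differentiating
\eqref{eq:damp} in $x$, with $\lambda=\Lambda^2$, gives
\[
\|z-\tau_yz\|_{L^1}\le C|y|^\sigma\big(\Lambda\lambda^{(\sigma-1)/2}+\lambda^{\sigma/2}\big)
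\le C\Lambda^\sigma|y|^\sigma .
\]
Since $h$ is bounded in $\cC^\beta$ and $\nu<1/2$, for $\sigma$ close to $1$ we
get
\[
\omega(y)\le C\big(|y|^\beta+\Lambda^\sigma|y|^\sigma\big),\qquad
|R_\eps|\le C\big(\eps^{\beta-\nu}+\eps^{\sigma(1-\nu)-\nu}\big)\to0 .\qedhere
\]
\end{proof}

\section{Non-uniqueness for Lipschitz nonlinearities}\label{sc:counter}

\begin{theorem}\label{thm:counter}
Let $d\ge2$, $1/3<\beta<1/2$ and $n=3d$. There are $F$, $b$ and $v_0$ satisfying
Assumption \ref{ass} for which \eqref{eq:McK} has two solutions with different
densities.
\end{theorem}

We start from a function $w$ that grows out of zero under a flux of size
$|w|^\gamma$, with $\gamma<1/2$. We then produce this flux by letting $b$
resonate with fast oscillations of the two densities around a corner of $G$.

\begin{proof}
Fix $\nu\in(1/3,\beta)$ and $\gamma\in(3/8,1/2)$ with $2\gamma+3\nu>2$. We
construct $b\in C_T\cC^{-\nu}$ and two solutions $v^\pm\in C_T\cC^{1-\nu}$ of
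\eqref{eq:FP}. By Proposition \ref{pr:corr} this suffices.

\emph{Step 1: the difference.} Let $\Theta$ and $J$ be given by Lemma
\ref{lm:cantor}, with supports in the open ball $B_R$. Let $v_0$ be a smooth
positive probability density, equal to a constant $c$ on $B_{3R}$ and to a
multiple of $e^{-|x|}$ near infinity. Put
\[
w=\delta t^2\Theta,\qquad f=\tfrac12\nabla w-2\delta tJ,
\]
with $\delta>0$ so small that $|w|\le\min(1,c/8)$. Then $f\in C_T\cC^{3/4}$ and
\begin{equation}\label{eq:w}
\partial_tw=\tfrac12\Delta w-\dv f,\qquad|f|\le C|w|^\gamma,\qquad
|\nabla w|+|\partial_tw|\le C|w|^{1/2}.
\end{equation}

\emph{Step 2: the densities.} Choose a smooth even function $\chi$, supported in
$\{1/4\le|z|\le4\}$, with $\sum_{l\ge0}\chi(4^lz)^2=1$ for $0<|z|\le1$. Put
\[
\chi_l=\chi(4^lw),\qquad V=\sum_{l\ge0}\chi_l\cos(8^lx_1).
\]
Only consecutive $\chi_l$ overlap, so $|V|\le2$. By \eqref{eq:w}, the $l$th term
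of $wV$ is $O(4^{-l})$, its gradient is $O(2^l)$, and its time derivative is
$O(2^{-l})$. Its $\cC^{1-\nu}$ norm is therefore $O(2^{l(1-3\nu)})$. Hence
$wV\in C_T\cC^{1-\nu}$, and $\partial_t(wV)$ is continuous. To restore mass zero
we subtract a translate, and set
\[
u=wV-\tau_{2Re_1}(wV),\qquad H=e_1\int_0^{2R}\tau_{se_1}\partial_t(wV)\di s .
\]
Then $\partial_tu=\dv H$, and $u,H$ are continuous and supported in $B_{3R}$.
Define
\[
v^\pm=v_0+u\pm2w .
\]
These functions are distinct, start from $v_0$, and are at least $c/2$ on
$B_{3R}$. On $B_R$ we have $v^\pm-c=w(V\pm2)$, and outside $B_R$ we have $w=0$.
Since $|V|\le2$, it follows that everywhere
\begin{equation}\label{eq:corner}
v^+-v^-=4w,\qquad|v^+-c|-|v^--c|=2|w|V .
\end{equation}

\emph{Step 3: the oscillating drifts.} On $\{w\ne0\}$,
\[
1-2V^2=-\sum_l\chi_l^2\cos(2\cdot8^lx_1)
-2\sum_l\chi_l\chi_{l+1}\big(\cos(7\cdot8^lx_1)+\cos(9\cdot8^lx_1)\big).
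\]
We define $b^1$ and $b^2$ as the series obtained by inserting this expansion and
that of $V$ in
\[
b^1=\frac fw\,(1-2V^2),\qquad b^2=\frac{4f}{|w|}\,V .
\]
Each term has the form $g=a\cos(Nx_1)$, where $8^l\le N\le9\cdot8^l$,
$a=4^lf\zeta(4^lw)$, and $\zeta$ is one of three functions in
$C_c^\infty(\R\setminus\{0\})$. By \eqref{eq:w}, $\zeta(4^lw)$ has Lipschitz
constant $O(2^l)$, and $|f|\le C4^{-l\gamma}$ on its support. Since
$2\gamma>3/4$,
\[
\|a\|_\infty\le C4^{l(1-\gamma)},\qquad
[a]_{3/4}\le C4^l\big(4^{-l\gamma}2^{3l/4}+1\big)\le C4^l .
\]
For $y=\pi e_1/N$ we have $2g=(g-\tau_yg)+(a-\tau_ya)\cos(Nx_1)$. So by
\eqref{eq:transl},
\[
\|g\|_{-\nu}\le C\big(N^{-\nu}\|a\|_\infty+N^{-3/4}[a]_{3/4}\big)
\le C\big(2^{l(2-2\gamma-3\nu)}+2^{-l/4}\big).
\]
Each term is continuous in time, so both series converge in $C_T\cC^{-\nu}$. We
claim that
\begin{equation}\label{eq:res}
4w\,b^1+2|w|V\,b^2=4f,
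\end{equation}
with products in the sense of \eqref{eq:prod}. (Note that $|w|V\in
C_T\cC^{\beta+}$ by \eqref{eq:corner}.) Indeed, truncate both series at $l=L$.
The left side is then a function bounded by $C|f|$, and it equals $4f$ outside
$\{0<|w|<4^{-L}\}$. By \eqref{eq:w} it converges uniformly to $4f$, and by
\eqref{eq:prod} it converges to the left side of \eqref{eq:res}.

\emph{Step 4: the coefficients.} Let
$F=(F_1\mathrm{Id},F_2\mathrm{Id},F_3\mathrm{Id})$, where
\[
F_1=1,\qquad F_2(z)=1-\frac{2c}{\max(z,c)},\qquad F_3(z)=\frac{c/2}{\max(z,c/2)} .
\]
These functions are bounded and Lipschitz. The functions $zF_i(z)$ equal $z$,
$|z-c|-c$ and $\min(z,c/2)$, so $G$ is Lipschitz. Put
\[
Q^\pm=v^\pm b^1+(|v^\pm-c|-c)\,b^2,\qquad
b^3=\frac2c\Big(\tfrac12\nabla u-H+2f-Q^+\Big),
\]
and $b=(b^1+\frac12\nabla\log v_0,\,b^2,\,b^3)\in C_T\cC^{-\nu}$. By
\eqref{eq:corner} and \eqref{eq:res}, $Q^+-Q^-=4f$. The distribution $b^3$ is
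supported in $B_{3R}$, where $\min(v^\pm,c/2)=c/2$. Also
$v^\pm\nabla\log v_0=\nabla v_0$, because $v^\pm=v_0$ wherever
$\nabla v_0\ne0$. Therefore
\[
G(v^\pm)b=Q^\pm+\tfrac12\nabla v_0+\tfrac c2b^3=\tfrac12\nabla(v_0+u)-H\pm2f .
\]
Using \eqref{eq:w}, we conclude that
\[
\tfrac12\Delta v^\pm-\dv\big(G(v^\pm)b\big)
=\dv H\pm2\big(\tfrac12\Delta w-\dv f\big)=\partial_tv^\pm .\qedhere
\]
\end{proof}

\appendix
\section{A flux through a Cantor set}\label{app}

\begin{lemma}\label{lm:cantor}
Let $d\ge2$ and $0<\gamma<1/2$. There are a non-zero function
$\Theta\in C_c^2(\R^d)$ and a compactly supported vector field $J\in\cC^{3/4}$
such that
\[
\dv J=\Theta,\qquad|\nabla\Theta|\le C|\Theta|^{1/2},\qquad|J|\le C|\Theta|^\gamma .
\]
\end{lemma}

\begin{proof}
We build two disjoint families of paths that end on the same Cantor set, of
dimension close to $d$. Mass flows into the set along one family and out along
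the other.

\emph{Step 1: two disjoint families.} Fix $r<1/2$ close to $1/2$, and let
$\eta=\frac12-r$. The Cantor intervals of generation $k$ are $[a,a+r^k]$, where
$a=(1-r)\sum_{m<k}\xi_mr^m$ and $\xi_m\in\{0,1\}$. The two open intervals of
length $\eta r^k$ adjacent to such an interval are its left and right
\emph{margins}. The gap removed from an interval of generation $m$ has length
$2\eta r^m$. So every left margin lies in $(-\infty,0)$ or in the right half of
a gap removed from an earlier generation, and symmetrically for right margins.
Consequently:
\begin{itemize}
\item[(M1)] no left margin meets a right margin;
\item[(M2)] a margin of generation $l$ meets an interval of generation $k$ only
if $k<l$.
\end{itemize}

Now let the $\xi_m$ be independent and uniform on $\{0,1\}^d$. Let $Y$ be
independent of them, with a density in $C_c^\infty((0,\eta)^d)$. Put
\[
Z(k)=(1-r)\sum_{m<k}\xi_mr^m-r^kY,\qquad k=0,1,\dots
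\]
Split $[k,k+1]$ into $d$ equal stages $(k,1),\dots,(k,d)$. During stage $(k,i)$,
move the $i$th coordinate of $Z$ at constant speed to that of $Z(k+1)$, keeping
the others fixed. During this stage:
\begin{itemize}
\item the coordinates before the $i$th lie in left margins of generation $k+1$;
\item those after the $i$th lie in left margins of generation $k$;
\item the $i$th lies in an interval of generation $k$ or in its left margin.
\end{itemize}
Write $\bar x=(1,\dots,1)-x$. The reflected path $\bar Z$ has the same
properties with right margins.

No point $x$ is both a possible position of $Z$, at some stage $(k,i)$, and a
possible position of $\bar Z$, at some stage $(l,j)$. If $i=j$, any other
coordinate of $x$ would contradict (M1); this uses $d\ge2$. If $i<j$, then (M1)
and (M2) give $k<l+1$ when applied to $x_i$, and $l<k$ when applied to $x_j$.
This is impossible. The case $i>j$ is symmetric.

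\emph{Step 2: averaging over paths.} Let $\rho_s$ be the density of $Z(s)$, and
let $q_s(x)=\rho_s(x)\E[Z'(s)\mid Z(s)=x]$. Then
$\partial_s\rho_s+\dv q_s=0$ and $|q_s|\le Cr^s\rho_s$. For $s\in[k,k+1)$, each
of the $2^{d(k+1)}$ values of $(\xi_0,\dots,\xi_k)$ makes $Z(s)$ an affine image
of $Y$, at scale comparable to $r^k$. At most $2^d$ of these images overlap at
any point. Hence, for $m=0,1,2$,
\begin{equation}\label{eq:rho}
\|\nabla^m\rho_s\|_\infty+r^{-s}\|\nabla^mq_s\|_\infty\le C(2r)^{-ds}r^{-ms}.
\end{equation}
As $s\to\infty$, $\rho_s$ converges weakly to the law $\mu$ of $Z(\infty)$,
which is invariant under $x\mapsto\bar x$. Let $\kappa=(2r)^{d+1}r^2$, and set
\[
\rho=\log(1/\kappa)\int_0^\infty\kappa^s\rho_s\di s,\qquad
q=\int_0^\infty(1-\kappa^s)q_s\di s .
\]
By \eqref{eq:rho}, $\rho\in C_c^2$. Also $q\in\cC^{3/4}$, provided that
$r^{1/4}<(2r)^d$. Integration by parts in $s$ gives $\dv q=\rho-\mu$. Since
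$\rho\ge0$ has bounded second derivatives, Taylor's formula gives
$|\nabla\rho|^2\le C\rho$. By H\"older's inequality and \eqref{eq:rho},
\[
|q|\le C\int_0^\infty r^s\rho_s\di s
\le C\rho^\gamma\Big(\int_0^\infty(r\kappa^{-\gamma})^{s/(1-\gamma)}(2r)^{-ds}\di s\Big)^{1-\gamma}.
\]
As $r\to1/2$, we have $r\kappa^{-\gamma}\to2^{2\gamma-1}<1$ and $2r\to1$. So for
$r$ close to $1/2$ the last integral is finite and $r^{1/4}<(2r)^d$.

Finally, put $\Theta(x)=\rho(x)-\rho(\bar x)$ and $J(x)=q(x)+q(\bar x)$. The two
copies of $\mu$ cancel, so $\dv J=\Theta$. By Step 1,
$|\Theta(x)|=\rho(x)+\rho(\bar x)$. Hence $\Theta\ne0$, and the two inequalities
follow from those for $\rho$ and $q$.
\end{proof}

\end{document}
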